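\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\Delta x}
\newcommand{\dt}{\Delta t}
\newcommand{\ow}{\overline{w}}
\newcommand{\tv}{\tilde v_h}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Int}[1]{\big\langle #1\big\rangle}
\numberwithin{equation}{section}

\begin{document}
\title{Interface tracking for one-dimensional Generalized Porous Medium Equations: convergence without the Aronson-B\'enilan estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
L. Monsaingeon extended the interface-tracking scheme of E. DiBenedetto and D. Hoff to the equation $\partial_tu=\partial^2_{xx}\Phi(u)$, and proved that the pressure, its gradient and the interfaces converge. We give a short proof of this theorem. The discrete Aronson-B\'enilan estimate, on which the original argument rests, is replaced by an elementary energy inequality and a comparison with affine travelling waves. The proof needs one derivative less on the nonlinearity and a weaker stability condition, and it applies across the filling of a hole.
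\end{abstract}

\section{Introduction}
This note is about a finite difference scheme for nonnegative solutions of
\begin{equation}
\partial_tu=\partial^2_{xx}\Phi(u)\qquad\mbox{in }Q_T:=\R\times(0,T),
\tag{GPME}\label{eq:u}
\end{equation}
where $\Phi\in\mathcal C^1([0,\infty))$, $\Phi(0)=0$, and $\Phi'(s)>0$ for $s>0$. The scheme computes the \emph{pressure} $v=\Psi(u):=\int_0^u\Phi'(z)\,\mathrm dz/z$. With $\rho:=\Psi^{-1}$ and $\sigma:=\Phi'\circ\rho$, the equation for $v$ is
\begin{equation}
\partial_tv=\sigma(v)\partial^2_{xx}v+|\partial_xv|^2.
\label{eq:v}
\end{equation}
The initial pressure $v^0$ has compact support, and our standing assumptions are
\begin{equation}
\begin{gathered}
0\le v^0\le M,\qquad \operatorname{Lip}(v^0)\le\gamma_0,\\
\sigma\in\mathcal C^1([0,M]),\qquad\sigma(0)=0,\qquad 0<s_1\le\sigma'\le S_1.
\end{gathered}
\label{eq:hyp}
\end{equation}
The definitions give $\rho'=\rho/\sigma$ and $(\Phi\circ\rho)'=\rho$, so that
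\begin{equation}
\rho(r)=\rho(M)\exp\Big(-\int_r^M\frac{\mathrm dz}{\sigma(z)}\Big),\qquad \Phi(\rho(r))=\int_0^r\rho(z)\,\mathrm dz\qquad(0\le r\le M).
\label{eq:rho}
\end{equation}

\begin{defi}\label{def:sol}
We call $v=\Psi(u)$ a solution of \eqref{eq:v} with datum $v^0$ if $0\le u\in L^\infty(Q_T)\cap\mathcal C([0,T];L^1(\R))$ satisfies \eqref{eq:u} in $\mathcal D'(Q_T)$ and $u(\cdot,0)=\rho(v^0)$. Its interfaces are $\zeta_l(t):=\inf\operatorname{supp}v(\cdot,t)$ and $\zeta_r(t):=\sup\operatorname{supp}v(\cdot,t)$.
\end{defi}

There is at most one solution, by the following case of \cite[Theorem 1]{P82}: \emph{if $\Phi$ is nondecreasing and locally Lipschitz with $\Phi(0)=0$, then two nonnegative distributional solutions of \eqref{eq:u} in $L^1(Q_T)\cap L^\infty(Q_T)$ whose difference tends to $0$ in $\mathcal D'(\R)$ as $t\to0$ are equal.} This is the only result on \eqref{eq:u} that we use to prove the main theorem.

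\medskip
DiBenedetto and Hoff \cite{DBH84} introduced the scheme for $\Phi(s)=s^m$, and proved convergence with error bounds. Monsaingeon \cite{M14} adapted it to nonlinearities satisfying \eqref{eq:hyp} with $\sigma''$ bounded. The main theorem of \cite{M14} says that the pressure and the interfaces converge uniformly, and that the pressure gradient converges in every $L^p$, $p<\infty$. Both works rely on a discrete form of the Aronson-B\'enilan inequality $\partial^2_{xx}v\ge-C(1+1/t)$ \cite{AB79}, as does the recent analysis of a Lagrangian scheme in \cite{DFM26}. In \cite{M14} this inequality is the main technical step. It requires the nonlinear evolution equation of the second differences, a comparison principle for that equation, an auxiliary ODE, and a separate analysis at the interfaces. It then provides $BV$ compactness for the gradient, and a linear growth lemma by which the limit of the numerical interfaces is identified.

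We prove the same theorem without any of these steps. The scheme discretizes \eqref{eq:v} with $\sigma$ replaced by $a=\sigma+\eps$, and we use three simple properties of this viscous equation.
\begin{enumerate}
\item It dissipates $\frac12\int|\partial_xv|^2$ at the rate $\int a(v)|\partial^2_{xx}v|^2$. This gives strong convergence of the gradient.
\item It is a conservation law for the density obtained by writing $a$ for $\sigma$ in \eqref{eq:rho}. This identifies the limit.
\item The waves $b-cx+c^2t$ solve both the equation and the difference equation exactly. A slow wave then keeps the numerical interface from running ahead of the true one.
\end{enumerate}
The first two properties are needed only in integrated form, so the few nodes next to the interfaces enter merely as a bounded error.

Several ingredients are borrowed. Lemmas~\ref{lem:lip} and \ref{lem:layer} are versions of estimates in \cite{DBH84,M14}, and are reproved here. The averaging in Corollary~\ref{cor:time} goes back to Kruzhkov \cite{K69}. Lemma~\ref{lem:energy} is a relative of the weak $BV$ inequalities for finite volume schemes \cite{EGH00}, and testing with a truncation of the error is an idea of Boccardo and Murat \cite{BM92}. Travelling waves are classical barriers for the continuous problem \cite{Va07}. For $\Phi(s)=s^m$, the route from a weak truncation error to a uniform error, and from there to the interfaces, is that of Hoff and Lucier \cite{HL87}.

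Section~\ref{sec:one} recalls the scheme, derives the discrete estimates and proves the main result, Theorem~\ref{th:one}. Section~\ref{sec:two} applies the same argument to the hole-filling problem. Statement numbers for \cite{M14} refer to its 2014 arXiv version.

\section{The scheme for a single patch}\label{sec:one}
In this section $\operatorname{supp}v^0=[\zeta_l(0),\zeta_r(0)]$. Let $x_k=k\dx$, $t^n=n\dt$, $h=(\dx,\dt)$ and $\beta=\dt/\dx^2$. Let $\eps$ be the artificial viscosity and put $a(r):=\sigma(r)+\eps$. We assume that $\dx$ is small and that, for a fixed constant $C_0$,
\begin{equation}
2\beta\big(\sigma(M)+\eps+\gamma_0\dx\big)\le1,\qquad \gamma_0\dx\le\eps\le C_0\dx.
\tag{CFL}\label{eq:CFL}
\end{equation}
In particular $\beta$ is bounded and $\gamma_0\dt\le\dx/4$. The stability condition of \cite{M14} implies \eqref{eq:CFL}, since it forces $1/\beta\ge2(\sigma(M)+\eps)+4\gamma_0\dx$ and $27\gamma_0\dx\le\eps\le\OO(\dx)$.

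The unknowns are the values $v_k^n$ and the interfaces $\zeta_l^n,\zeta_r^n$. A grid quantity written without a time index is taken at level $n$. We set
$$
w_k:=\frac{v_k-v_{k-1}}{\dx},\qquad \ow_k:=\frac{w_k+w_{k+1}}2,\qquad Z_k:=\frac{w_{k+1}-w_k}{\dx},
$$
$$
a_k:=a(v_k),\qquad F_k:=\frac{v_k^{n+1}-v_k^n}{\dt},\qquad G_k:=a_kZ_k+\ow_k^2 .
$$
The \emph{inner nodes} at level $n$ are those with $K_l\le k\le K_r$, where
$$
K_l:=\min\{k:\ x_{k-1}\ge\zeta^n_l\},\qquad K_r:=\max\{k:\ x_{k+1}\le\zeta^n_r\}.
$$
The widths $s_l:=x_{K_l}-\zeta_l^n$ and $s_r:=\zeta_r^n-x_{K_r}$ lie in $[\dx,2\dx)$. Starting from $v_k^0=v^0(x_k)$ and $\zeta^0_{l,r}=\zeta_{l,r}(0)$, one step of the scheme is\footnote{The sign of the right velocity is misprinted in \cite[(2.1)]{M14}. We use the outward sign, as do the proofs there.}
\begin{gather}
\zeta_l^{n+1}=\zeta_l^n-\dt\,\frac{v_{K_l}}{s_l},\qquad \zeta_r^{n+1}=\zeta_r^n+\dt\,\frac{v_{K_r}}{s_r},\label{eq:front}\\
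v_k^{n+1}=v_k+\dt\,G_k\qquad(K_l\le k\le K_r),\label{eq:inner}\\
v_k^{n+1}=v^{n+1}_{K_l}\frac{(x_k-\zeta_l^{n+1})_+}{x_{K_l}-\zeta_l^{n+1}}\quad(k<K_l),\qquad
v_k^{n+1}=v^{n+1}_{K_r}\frac{(\zeta_r^{n+1}-x_k)_+}{\zeta_r^{n+1}-x_{K_r}}\quad(k>K_r).\label{eq:outer}
\end{gather}
The scheme is symmetric under $x\mapsto-x$. We therefore always argue at the right interface, and write $K=K_r$, $s=s_r$ and $\zeta^n=\zeta_r^n$.

\subsection{Discrete a priori estimates}
We begin with the comparison with travelling waves.

\begin{lem}\label{lem:wave}
Suppose that $0\le v_k\le M$ and $|w_k|\le\gamma_0$ for all $k$ at level $n$. Let $b\in\R$, $0\le c\le\gamma_0$, and $e_k^m:=b-cx_k+c^2t^m-v_k^m$. Then at each inner node there are $\lambda^\pm\in[0,\frac12]$ with
$$
e_k^{n+1}=\lambda^-e_{k-1}+(1-\lambda^--\lambda^+)e_k+\lambda^+e_{k+1}.
$$
\end{lem}
\begin{proof}
We have $e_k^{n+1}-e_k=\dt\,(c^2-\ow_k^2-a_kZ_k)$, while
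$$
e_{k+1}-2e_k+e_{k-1}=-\dx^2Z_k,\qquad e_{k+1}-e_{k-1}=-2\dx\,(c+\ow_k).
$$
The identity thus holds with $\lambda^\pm=\beta\big(a_k\pm\dx(\ow_k-c)/2\big)$. Since $|\ow_k-c|\le2\gamma_0$, these numbers lie in $[0,\frac12]$ by \eqref{eq:CFL}.
\end{proof}

\begin{lem}\label{lem:lip}
For all $k$ and $n\ge0$,
\begin{equation}
0\le v_k^n\le M,\qquad |w_k^n|\le\gamma_0,\qquad v_k^n\le\gamma_0\min\big\{(x_k-\zeta_l^n)_+,(\zeta_r^n-x_k)_+\big\}.
\label{eq:lip}
\end{equation}
Moreover the interfaces move outwards with speed at most $\gamma_0$, and $|v_k^{n+1}-v_k^n|\le2\gamma_0\dx$.
\end{lem}
\begin{proof}
The bounds \eqref{eq:lip} hold for $n=0$. Assume them at level $n$. The speed $q:=v_K/s$ then lies in $[0,\gamma_0]$. By Lemma~\ref{lem:wave} with $b=c=0$, each inner value $v_k^{n+1}$ is a convex combination of $v_{k-1},v_k,v_{k+1}$. With \eqref{eq:outer} this gives $0\le v_k^{n+1}\le M$ for all $k$.

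For $K_l<k\le K_r$, subtracting two consecutive equations \eqref{eq:inner} gives
$$
w_k^{n+1}=w_k+\beta(a_k+\kappa)(w_{k+1}-w_k)+\beta(a_{k-1}-\kappa)(w_{k-1}-w_k),\qquad \kappa:=\dx\,\frac{\ow_k+\ow_{k-1}}2.
$$
As $|\kappa|\le\eps$ and $\beta(a_k+a_{k-1})\le1$, this is a convex combination, and $|w_k^{n+1}|\le\gamma_0$.

At the interface we apply Lemma~\ref{lem:wave} with $c=\gamma_0$, choosing $b$ so that $e_k=\gamma_0(\zeta^n-x_k)-v_k$. By \eqref{eq:lip}, $e_{K+1}\ge0$ and $e_{K-1}\ge e_K=(\gamma_0-q)s\geq 0$. Hence
$$
\gamma_0s+\gamma_0^2\dt-v_K^{n+1}=e_K^{n+1}\ge\tfrac12(\gamma_0-q)s\ge(\gamma_0-q)\gamma_0\dt,
$$
that is, $v_K^{n+1}\le\gamma_0(s+q\dt)=\gamma_0(\zeta^{n+1}-x_K)$. So the profiles \eqref{eq:outer} are $\gamma_0$-Lipschitz, and $|w_k^{n+1}|\le\gamma_0$ for all $k$. The bound $v_k^{n+1}\le\gamma_0(\zeta^{n+1}-x_k)_+$ follows from \eqref{eq:outer} for $k\ge K$, and then from the Lipschitz bound for $k<K$. This closes the induction.

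Finally, $|v_k^{n+1}-v_k^n|\le\gamma_0\dx$ at inner nodes by the convex combination. At the other nodes both values lie in $[0,2\gamma_0\dx]$.
\end{proof}

Fix $T>0$ and $N:=\lceil T/\dt\rceil$. From now on $C$ and the constants in $\OO(\cdot)$ may depend on the data, $C_0$ and $T$, but not on $h,k,n$. By Lemma~\ref{lem:lip} there is $L$, independent of $h$, such that $v_k^n=0$ for $|x_k|\ge L-1$ and $n\le N+1$. For such $n$,
\begin{equation}
\dx\,|Z_k|\le2\gamma_0,\qquad \sum_k|a_k-a_{k-1}|\le C.
\label{eq:trivial}
\end{equation}
We denote discrete space-time integrals by
$$
\Int{f_k}:=\sum_{n=1}^N\ \sum_{|x_k|\le L}f_k^n\,\dx\,\dt .
$$
The level $n=0$ is left out because $v^0$ need not be affine next to the interfaces.

\begin{lem}\label{lem:layer}
For each $n\ge1$ the defect $R_k:=F_k-G_k$ vanishes except at four nodes at most, and at these nodes $|F_k|+|G_k|\le C$. In particular $\Int{|R_k|}\le C\dx$.
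\end{lem}
\begin{proof}
We have $R_k=0$ at inner nodes. For $k\ge K+3$ we have $F_k=G_k=0$, because $\zeta^n<x_{K+2}$ and $\zeta^{n+1}<x_{K+3}$. For $k\ge K$, \eqref{eq:lip} gives $v_k\le2\gamma_0\dx$, so $a_k\le C\dx$ and $|G_k|\le C$. In particular $|F_K|\le C$.

Let now $k>K$. Since $K_r$ does not decrease with $n$, formula \eqref{eq:outer} at this step and at the previous one gives
$$
v_k^m=v_K^m\,\theta(\zeta^m)\quad\mbox{for }m=n,n+1,\qquad\mbox{where }\theta(z):=\frac{(z-x_k)_+}{z-x_K}.
$$
For $z\ge x_{K+1}$ we have $0\le\theta\le1$ and $|\theta'|\le1/\dx$. Therefore $|F_k|\le|F_K|+v_K\gamma_0/\dx\le C$.
\end{proof}

\begin{cor}\label{cor:time}
For $0\le m<n\le N$ there holds $|v_k^n-v_k^m|\le C\big(|t^n-t^m|^{1/2}+\dx\big)$.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:lip} we may assume $m\ge1$. Over any block of consecutive indices, $\sum a_i(w_{i+1}-w_i)=\OO(1)$ by summation by parts and \eqref{eq:trivial}. Thus $\sum F_i\,\dx=\OO(1)$ over the block, by Lemma~\ref{lem:layer}. Comparing $v_k$ with the mean of $v_{k+1},\dots,v_{k+J}$ at both times, we get
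$$
|v_k^n-v_k^m|\le2\gamma_0J\dx+C\,\frac{t^n-t^m}{J\dx}.
$$
Take $J=\lceil(t^n-t^m)^{1/2}/\dx\rceil$.
\end{proof}

Next comes the energy inequality. Its weight $d(r):=\min\{r,M-r\}$ vanishes at $0$ because the equation degenerates there. It vanishes at $M$ because \eqref{eq:CFL} allows time steps close to the stability limit.

\begin{lem}\label{lem:energy}
There holds $\Int{(d(v_k)+\dx)Z_k^2}\le C$.
\end{lem}
\begin{proof}
Let $E^n:=\frac12\sum_kw_k^2\,\dx$, so that $0\le E^n\le C$. We have $w_k^{n+1}-w_k=\beta\dx\,(F_k-F_{k-1})$. Summing by parts, and using $(F_k-F_{k-1})^2\le2F_k^2+2F_{k-1}^2$, we obtain
$$
\frac{E^{n+1}-E^n}{\dt}=\sum_k\Big[w_k(F_k-F_{k-1})+\frac{\beta\dx}2(F_k-F_{k-1})^2\Big]\le\sum_k\big(2\beta F_k^2-F_kZ_k\big)\dx .
$$
By Lemma~\ref{lem:layer} and \eqref{eq:trivial}, replacing $F_k$ by $G_k$ changes the last sum by $\OO(1)$. Now
$$
2\beta G_k^2-G_kZ_k=-a_k(1-2\beta a_k)Z_k^2-(1-4\beta a_k)\ow_k^2Z_k+2\beta\ow_k^4 ,
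$$
and the third term contributes $\OO(1)$. For the first term, the inequality $y(1-y)\ge\frac12\min\{y,1-y\}$ with $y=2\beta a_k\in[0,1]$ and \eqref{eq:CFL} give
$$
a_k(1-2\beta a_k)\ge\frac12\min\Big\{a_k,\frac1{2\beta}-a_k\Big\}\ge\frac{s_1d(v_k)+\gamma_0\dx}2 .
$$
For the second term we use $|1-4\beta a_k|\le1$ and the identity
$$
\ow_k^2Z_k\,\dx=\frac{w_{k+1}^3-w_k^3}3-\frac{(\dx\,Z_k)^3}{12}.
$$
By summation by parts and \eqref{eq:trivial}, $\sum_k(1-4\beta a_k)(w_{k+1}^3-w_k^3)=\OO(1)$. Also $|\dx\,Z_k|^3/12\le\frac{\gamma_0\dx}6Z_k^2\,\dx$. Altogether
$$
\frac{E^{n+1}-E^n}{\dt}+\sum_k\Big(\frac{s_1}2d(v_k)+\frac{\gamma_0}3\dx\Big)Z_k^2\,\dx\le C .
$$
Multiply by $\dt$ and sum over $1\le n\le N$.
\end{proof}

The last estimate says that the scheme is almost conservative in the density variable. In analogy with \eqref{eq:rho}, define on $[0,M]$
$$
\Lambda(r):=-\int_r^M\frac{\mathrm dz}{a(z)},\qquad \rho_\eps:=\rho(M)e^{\Lambda},\qquad P_\eps(r):=\int_0^r\rho_\eps(z)\,\mathrm dz .
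$$
As $\eps\searrow0$, Dini's theorem gives $\rho_\eps\to\rho$ uniformly, hence $P_\eps\to\Phi\circ\rho$ uniformly. We write $D_tf_k:=(f_k^{n+1}-f_k^n)/\dt$ and $D^2f_k:=(f_{k+1}-2f_k+f_{k-1})/\dx^2$.

\begin{lem}\label{lem:density}
With $\alpha:=\min\{1,1/S_1\}$ there holds
$$
\Int{|D_t\rho_\eps(v_k)-D^2P_\eps(v_k)|}\le C\dx^\alpha|\log\dx| .
$$
\end{lem}
\begin{proof}
From $s_1\le a'\le S_1$ we get $\frac1{S_1}\log\frac{a(M)}{a}\le-\Lambda\le\frac1{s_1}\log\frac{a(M)}{a}$, and so $\rho_\eps\le Ca^\alpha$. Since $a\ge\gamma_0\dx$, $\rho_\eps'=\rho_\eps/a$ and $\rho_\eps''=(1-\sigma')\rho_\eps'/a$, it follows that
$$
|\Lambda|\le C|\log\dx|,\qquad|\Lambda''|\le\frac C{a^2},\qquad 0\le\rho_\eps'\le C\dx^{\alpha-1},\qquad|\rho_\eps''|\le\frac{C\dx^{\alpha-1}}a .
$$
We shall use Taylor's formula at $v_k$ with increments of size at most $2\gamma_0\dx$. At any intermediate point $r$ we have $a_k\le a(r)+C\dx\le Ca(r)$, so the remainders can be bounded with $a_k$ in place of $a(r)$. Moreover $|F_k|\le a_k|Z_k|+C$ by Lemma~\ref{lem:layer}, whence
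\begin{equation}
\frac{\dt\,F_k^2}{a_k^2}\le C,\qquad \frac{\dt\,F_k^2}{a_k}\le C\dx\,\big(\dx\,Z_k^2+1\big).
\label{eq:rem}
\end{equation}

We first expand $\Lambda$. By \eqref{eq:rem},
$$
D_t\Lambda(v_k)=\frac{F_k}{a_k}+\OO(1)=Z_k+\frac{\ow_k^2}{a_k}+\frac{R_k}{a_k}+\OO(1).
$$
The left-hand side telescopes in $n$, while $\Int{Z_k}=0$ and $\Int{|R_k|/a_k}\le C$. Thus
\begin{equation}
\Int{\ow_k^2/a_k}\le C|\log\dx| .
\label{eq:log}
\end{equation}
We then expand $\rho_\eps$ and $P_\eps$. With $W_k:=\frac12(w_k^2+w_{k+1}^2)=\ow_k^2+\frac14\dx^2Z_k^2$,
\begin{align*}
D_t\rho_\eps(v_k)&=\rho_\eps(v_k)Z_k+\rho_\eps'(v_k)(\ow_k^2+R_k)+\OO\big(\dx^\alpha(\dx\,Z_k^2+1)\big),\\
D^2P_\eps(v_k)&=\rho_\eps(v_k)Z_k+\rho_\eps'(v_k)W_k+\OO\big(\dx^\alpha W_k/a_k\big).
\end{align*}
Subtracting,
$$
|D_t\rho_\eps(v_k)-D^2P_\eps(v_k)|\le C\dx^\alpha\Big(1+\frac{|R_k|}{\dx}+\dx\,Z_k^2+\frac{\ow_k^2}{a_k}\Big),
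$$
and we conclude by Lemma~\ref{lem:layer}, Lemma~\ref{lem:energy} and \eqref{eq:log}.
\end{proof}

\subsection{Convergence of the solution and of the interfaces}
As in \cite{M14}, cut each mesh cell along the diagonal from $(x_k,t^n)$ to $(x_{k+1},t^{n+1})$. Let $v_h$ be the continuous function which is affine on each triangle and equals $v_k^n$ at $(x_k,t^n)$. Let $\zeta_{h,l},\zeta_{h,r}$ be the piecewise affine interpolants of $\zeta^n_l,\zeta^n_r$. The following statement contains \cite[Theorem 1]{M14}.

\begin{theo}\label{th:one}
Assume \eqref{eq:hyp} and \eqref{eq:CFL}. Let $v$ be the solution with datum $v^0$, and let $\zeta_l,\zeta_r$ be its interfaces. Then, as $h\to0$,
\begin{align}
v_h&\to v&&\mbox{uniformly in }\overline{Q_T},\label{eq:cv1}\\
\partial_xv_h&\to\partial_xv&&\mbox{in }L^p(Q_T)\mbox{ for every }1\le p<\infty,\label{eq:cv2}\\
\zeta_{h,l}\to\zeta_l,\quad\zeta_{h,r}&\to\zeta_r&&\mbox{uniformly in }[0,T].\label{eq:cv3}
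\end{align}
\end{theo}

\begin{proof}
{\bf Step 1: the pressure.} The functions $v_h$ take values in $[0,M]$ and vanish for $|x|\ge L$. By Lemma~\ref{lem:lip} and Corollary~\ref{cor:time},
$$
|v_h(x,t)-v_h(y,\tau)|\le\gamma_0|x-y|+C\big(|t-\tau|^{1/2}+\dx\big).
$$
By the Arzel\`a-Ascoli theorem, every sequence $h\to0$ has a subsequence along which $v_h$ converges uniformly to a continuous $v^*$, and $v^*(\cdot,0)=v^0$. Let $\varphi\in\mathcal C_c^\infty(Q_T)$ and $\varphi_k^n:=\varphi(x_k,t^n)$. Summation by parts and Lemma~\ref{lem:density} give
$$
\sum_{n\geq 1}\sum_k\Big[\rho_\eps(v_k^n)\frac{\varphi_k^n-\varphi_k^{n-1}}{\dt}+P_\eps(v_k^n)D^2\varphi_k^n\Big]\dx\,\dt\longrightarrow0 .
$$
By uniform convergence these Riemann sums tend to $\iint\big(u^*\partial_t\varphi+\Phi(u^*)\partial^2_{xx}\varphi\big)$, where $u^*:=\rho(v^*)$. As $u^*$ is continuous with compact support, $v^*$ is a solution in the sense of Definition~\ref{def:sol}. Uniqueness gives $v^*=v$, and \eqref{eq:cv1} follows. In particular $v$ is continuous, $\gamma_0$-Lipschitz in $x$, valued in $[0,M]$, and zero for $|x|\ge L$.

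\medskip\noindent
{\bf Step 2: the gradient.} Set $\tv(x,t):=v_h(x,t^n)$ for $t^{n-1}<t\le t^n$. Then $\eta_h:=\sup_{Q_T}|\tv-v|\to0$. We truncate the error at the height $d(\tv)$:
$$
\phi_h:=\max\big\{-d(\tv),\ \min\{\tv-v,\ d(\tv)\}\big\}.
$$
This function is $2\gamma_0$-Lipschitz in $x$, and $\phi_h^2\le\eta_h\,d(\tv)$. For $t^{n-1}<t\le t^n$ the function $\tv(\cdot,t)$ is piecewise affine, so $\int\partial_x\tv\,\partial_x\phi_h\,\mathrm dx=-\sum_kZ^n_k\,\phi_h(x_k,t)\dx$. By Lemma~\ref{lem:energy} and the Cauchy-Schwarz inequality,
\begin{equation}
\Big|\iint_{Q_T}\partial_x\tv\,\partial_x\phi_h\Big|\le\eta_h^{1/2}\Int{d(v_k)^{1/2}|Z_k|}\le C\eta_h^{1/2}.
\label{eq:test}
\end{equation}
Once $\eta_h\le M/2$, we have $|\tv-v|=d(\tv)$ wherever $v\in\{0,M\}$. We also have $|\tv-v|\le\eta_h\le d(\tv)$ wherever $d(v)\ge2\eta_h$. So $\phi_h=\tv-v$ outside the set $\{0<d(v)<2\eta_h\}\subset[-L,L]\times[0,T]$, whose measure tends to $0$. Two Lipschitz functions have the same derivative almost everywhere on the set where they agree. Hence \eqref{eq:test} yields
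$$
\iint_{Q_T}\partial_x\tv\,\partial_x(\tv-v)\to0 .
$$
On the other hand $\partial_x(\tv-v)$ is bounded in $L^2(Q_T)$ and tends to $0$ in distributions, so $\iint\partial_xv\,\partial_x(\tv-v)\to0$. Subtracting, $\partial_x\tv\to\partial_xv$ in $L^2(Q_T)$.

For $t>\dt$, $\partial_xv_h(x,t)$ equals $\partial_x\tv(x,t)$ or $\partial_x\tv(x,t-\dt)$, according to the triangle containing $(x,t)$. Translations are continuous in $L^2$, so $\partial_xv_h\to\partial_xv$ in $L^2(Q_T)$ too. The gradients and their supports are uniformly bounded, which gives \eqref{eq:cv2}.

\medskip\noindent
{\bf Step 3: the interfaces.} Let $\psi$ be smooth, convex, zero on $(-\infty,y]$ and positive on $(y,\infty)$. Then $\frac{\mathrm d}{\mathrm dt}\int\psi u=\int\psi''\Phi(u)\ge0$. As $y$ is arbitrary, $v(\cdot,t)\not\equiv0$ and $\zeta_r$ is nondecreasing.

The curves $\zeta_{h,r}$ are $\gamma_0$-Lipschitz, so it is enough to prove convergence at each fixed $t\in[0,T]$. If $v(x,t)>0$, then $v_h(x,t)>0$ for small $h$, which forces $x\le\zeta_{h,r}(t)+2\dx$. Thus $\liminf\zeta_{h,r}(t)\ge\zeta_r(t)$.

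For the opposite bound fix $0<c\le\gamma_0$. Let $x_j$ be the first node with $x_j\ge\zeta_r(t)$, and put
$$
\delta_h:=\max_{\overline{Q_T}}|v_h-v|,\qquad \xi^n:=x_{j+2}+\frac{\delta_h}c+ct^n .
$$
We claim that, as long as $t^n\le t$,
\begin{equation}
\zeta^n\le\xi^n,\qquad\mbox{and}\qquad v_k^n\le c\,(\xi^n-x_k)\quad\mbox{whenever }x_j\le x_k\le\zeta^n .
\label{eq:barrier}
\end{equation}
Since $v=0$ on $[x_j,\infty)\times[0,t]$, we have
\begin{equation}
v_k^n\le\delta_h\le c\,(\xi^n-x_k)\qquad\mbox{for }j\le k\le j+2\mbox{ and }t^n\le t .
\label{eq:lateral}
\end{equation}
So \eqref{eq:barrier} holds whenever $\zeta^n\le x_{j+2}$, and in particular for $n=0$. Assume \eqref{eq:barrier} at level $n$, with $t^{n+1}\le t$ and $\zeta^{n+1}>x_{j+2}$. Then $\zeta^n>x_{j+1}$, so $K\ge j$. From \eqref{eq:front} and $c\dt\le s$ we get
$$
\zeta^{n+1}\le\zeta^n+\frac{c\dt}s(\xi^n-x_K)=\zeta^n+c\dt+\frac{c\dt}s(\xi^n-\zeta^n)\le\xi^{n+1}.
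$$
The inequality $v_k^{n+1}\le c(\xi^{n+1}-x_k)$ holds for $k=j$ by \eqref{eq:lateral}. It holds for $j<k\le K$ by Lemma~\ref{lem:wave}, because these nodes are inner and their neighbours lie in $[x_j,\zeta^n]$. On $[x_K,\zeta^{n+1}]$ the profile \eqref{eq:outer} is affine and lies below $c(\xi^{n+1}-x)$ at both ends, hence throughout. This proves \eqref{eq:barrier}.

Taking the last $n$ with $t^n\le t$, we obtain
$$
\zeta_{h,r}(t)\le\zeta_r(t)+4\dx+\frac{\delta_h}c+ct .
$$
Letting $h\to0$ and then $c\to0$ gives $\limsup\zeta_{h,r}(t)\le\zeta_r(t)$, and \eqref{eq:cv3} is proved.
\end{proof}

\begin{rmk}\rm
In \cite{M14} the solution is described by the weak form of \eqref{eq:v}, namely
$$
\partial_tv=\partial_x\big(\sigma(v)\partial_xv\big)+\big(1-\sigma'(v)\big)|\partial_xv|^2 .
$$
Our $v$ satisfies this as well. Indeed, test $F_k=a_kZ_k+W_k+(R_k-\frac14\dx^2Z_k^2)$ against $\varphi\in\mathcal C_c^\infty(Q_T)$. The bracket contributes $\OO(\dx)$ by Lemmas~\ref{lem:layer} and \ref{lem:energy}. We have $\sum_ka_kZ_k\varphi(x_k,t)\dx=-\int\partial_x\tv\,\partial_x\big(a(\tv)\varphi\big)\mathrm dx$, so all the other terms pass to the limit by Steps 1 and 2.
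\end{rmk}

\section{The hole-filling problem}\label{sec:two}
Let now $v^0=\max\{\hat v^0,\check v^0\}$, where $\hat v^0$ and $\check v^0$ are single patches satisfying \eqref{eq:hyp}, with $\hat\zeta_r(0)<\check\zeta_l(0)$. Hats and checks denote the exact and numerical evolutions of each patch taken alone, for all times. The exact and numerical filling times, possibly infinite, are
$$
T^*:=\sup\{t:\ \check\zeta_l(t)>\hat\zeta_r(t)\},\qquad T_h^*:=\sup\{t^n:\ \check\zeta_l^n-\hat\zeta_r^n>\dx\}.
$$
The algorithm of \cite{M14} sets $v_k^n=\max\{\hat v_k^n,\check v_k^n\}$, $\zeta_l^n=\hat\zeta_l^n$ and $\zeta_r^n=\check\zeta_r^n$ for $t^n\le T_h^*$. From $T_h^*$ on it applies \eqref{eq:front}--\eqref{eq:outer}. Its internal interfaces are the restrictions of $\hat\zeta_{h,r}$ and $\check\zeta_{h,l}$ to $[0,T_h^*]$, so their convergence is already part of Theorem~\ref{th:one}.

\begin{theo}\label{th:two}
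Under \eqref{eq:CFL}, the convergences \eqref{eq:cv1}--\eqref{eq:cv3} hold for this algorithm, for every $T>0$. Moreover
$$
T^*\le\liminf_{h\to0}T_h^*\le\limsup_{h\to0}T_h^*\le T^{**}:=\inf\{t:\ \check\zeta_l(t)<\hat\zeta_r(t)\}.
$$
\end{theo}
\begin{proof}
The bounds of Lemma~\ref{lem:lip} pass to the maximum of the two patches, so they hold up to $T_h^*$. They persist afterwards, since the induction uses only \eqref{eq:lip}.

Lemma~\ref{lem:layer} holds as before for $t^n\ge T_h^*$. If $t^{n+1}\le T_h^*$, pick a node $x_i$ between $\hat\zeta_r^{n+1}$ and $\check\zeta_l^{n+1}$. At levels $n$ and $n+1$ we have $v_k=\hat v_k$ for $k\le i$ and $v_k=\check v_k$ for $k\ge i$. So for $k\ne i$ the quantities $F_k,G_k$ are those of one of the patches. At $k=i$ we have $F_i=0$ and $a_i=\eps$, hence $|G_i|\le C$. Lemma~\ref{lem:layer} therefore holds with nine nodes in place of four.

Corollary~\ref{cor:time}, Lemmas~\ref{lem:energy} and \ref{lem:density}, and Steps 1 and 2 above use the scheme only through these two lemmas. The comparison in Step 3 involves only nodes beyond $\zeta_r(0)$, where the algorithm is the single-patch scheme at all times. This proves \eqref{eq:cv1}--\eqref{eq:cv3}.

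Finally, by Theorem~\ref{th:one} the nonincreasing functions $\check\zeta_{h,l}-\hat\zeta_{h,r}$ converge to $g:=\check\zeta_l-\hat\zeta_r$ at every $t\ge0$. For small $h$ we thus have $T_h^*\ge t-\dt$ if $g(t)>0$, and $T_h^*\le t$ if $g(t)<0$.
\end{proof}

\begin{rmk}\rm
The proof of \cite[Theorem 3]{M14} takes as known that an exact interface is strictly monotone once it has left its initial position, with a reference to \cite[Corollary 15.23]{Va07}. We do not reprove this property of the continuous problem, and it is not used above. If $T^*<\infty$, one of the internal interfaces has moved by time $T^*$, so the property gives $T^{**}=T^*$. With this same input, Theorem~\ref{th:two} yields $T_h^*\to T^*$ as in \cite{M14}.
\end{rmk}

\end{document}
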